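# Even-hole-free layered wheels with larger cliques, and two conjectures of Hajebi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sintiari and Trotignon constructed (even hole, pyramid, $K_4$)-free graphs of arbitrarily large treewidth. We extend their construction to every clique number, with control over the chordal induced subgraphs. In particular, we obtain (even hole, pyramid, $K_5$)-free graphs of arbitrarily large treewidth that do not contain the square $P_8^2$ of the eight-vertex path, and whose $K_4$-free induced subgraphs have treewidth at most 21. This disproves two conjectures of Hajebi and answers a question of Chudnovsky and Trotignon. We also enlarge the known family of unavoidable induced subgraphs. As a consequence, (even hole, $K_t$, $P_n^2$)-free graphs have bounded treewidth if and only if $t\le4$ or $n\le7$.

## 1. Introduction

"Contains" and "free" refer to induced subgraphs. A *hole* is an induced cycle of length at least four. A *pyramid* consists of a triangle, a further vertex called the *apex*, and three paths from the apex to the three vertices of the triangle. The paths are disjoint except at the apex, at most one has length one, and there are no other edges.

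The graph $P_n^2$ has vertices $1,\dots,n$, two of which are adjacent when they differ by at most two. The *tree-independence number* is the minimum, over all tree decompositions, of the largest size of a stable set in a bag. We write $A+u$ for $A\cup\{u\}$.

### Previous results

Sintiari and Trotignon [ST] constructed (even hole, pyramid, $K_4$)-free graphs, called *layered wheels*, with arbitrarily large treewidth and no short holes. Their treewidth is logarithmic in the number of vertices. This order is the largest possible for even-hole-free graphs of bounded clique number [CGHLS].

Alecu, Chudnovsky, Hajebi and Spirkl [ACHS] proved that (even hole, $K_4$, $H$)-free graphs have bounded treewidth if and only if $H$ is chordal and $K_4$-free. Hajebi [H, Conjectures 1.1 and 1.13] conjectured that allowing larger cliques changes nothing.

**Conjecture A.** For every $t$ and every $K_4$-free chordal graph $H$, the (even hole, $K_t$, $H$)-free graphs have bounded treewidth.

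**Conjecture B.** For every $t$, every even-hole-free graph of large enough treewidth has an induced subgraph of treewidth $t$ that is complete or $K_4$-free.

Conjecture A was known for all $t$ when $H$ is a forest plus a universal vertex [ACHS], and when $H$ is a *crystal* [H]. A crystal is obtained from several double stars by adding a universal vertex to each and identifying their middle edges.

When even holes are allowed, much more flexible layered wheels are known.

- Chudnovsky and Trotignon [CT] disproved the analogue of Conjecture B for general graphs. They also disproved the conjecture of Dallard, Milanič and Štorgel [DMS] that a hereditary class whose treewidth is bounded by a function of the clique number has bounded tree-independence number. They left open whether their construction has an even-hole-free variant.
- Alecu, Bonnet, Bureo Villafana and Trotignon [ABBT] constructed, for each $k$, a hereditary class of unbounded treewidth in which excluding any one graph of treewidth at most $k$ bounds the treewidth.

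### New results

A *2-tree* is obtained from $K_2$ by repeatedly adding a vertex adjacent to exactly the two ends of an edge. The 2-trees with at least three vertices are the 2-connected $K_4$-free chordal graphs.

An *eared cone* is a 2-tree built as follows. Take a tree $T$ and add a vertex $x$ adjacent to all of $T$. Then add any number of *ears*, each adjacent to exactly the two ends of an edge of $T$. The graph $P_8^2$ is not an eared cone, because its six vertices of degree at least three do not lie in one closed neighbourhood.

**Theorem 1.** Let $g\ge5$ be odd, and let $4\le c_0\le c_1\le\cdots$ be integers. There are graphs $G_0,G_1,\dots$ with the following properties.

- (a) $G_\ell$ is (even hole, pyramid)-free, and all its holes have length greater than $g$.
- (b) $\omega(G_\ell)\le c_\ell$, $\operatorname{tw}(G_\ell)\ge\ell$, and $|V(G_\ell)|\le(25g+25)^{\ell+1}$. The tree-independence number of $G_\ell$ is at least $(\ell+1)/c_\ell$.
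- (c) Every induced 2-tree in $G_\ell$ is an eared cone. In particular, $G_\ell$ is $P_8^2$-free.
- (d) If $F$ is an induced subgraph of $G_\ell$ and $\omega(F)<c_j$, then $\operatorname{tw}(F)\le6\omega(F)+4j+3$.

**Corollary 2.**

1. Conjecture A fails for $t=5$ and $H=P_8^2$.
2. Conjecture B fails, even with $K_4$ replaced by $K_c$ for any $c\ge4$.
3. Some hereditary class of even-hole-free graphs satisfies $\operatorname{tw}\le4\omega^2+6\omega+3$ and has unbounded tree-independence number.
4. For every $\varphi:\mathbb N\to\mathbb N$, some hereditary class of even-hole-free graphs has treewidth bounded by a function of $\omega$, and contains for each $c\ge4$ a graph with $\omega\le c$ and $\operatorname{tw}\ge\varphi(c)$.

*Proof.* Take the induced subgraphs of the graphs $G_\ell$. For 1 use $c_i=4$. For 2 use $c_i=c$ and $j=0$. For 3 use $c_i=4+\lfloor\sqrt i\rfloor$ and $j=\omega^2$. For 4 let $c_i$ tend to infinity so slowly that $c_{\varphi(c)}\le c$ for all $c\ge4$. ∎

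This answers the question of [CT]. The same construction gives an even-hole-free counterpart of [ABBT].

**Theorem 3.** For every $c\ge3$ there is a hereditary class of (even hole, pyramid, $K_{c+1}$)-free graphs of unbounded treewidth with the following property. For every graph $H$, the $H$-free members have bounded treewidth if and only if $H$ is chordal and $K_{c+1}$-free.

We also prove new cases of Conjecture A. The *level* of an edge in a rooted tree is the depth of its deeper end. An eared cone is a *three-level cone* if $T$ can be rooted so that all edges carrying ears lie in three consecutive levels.

**Theorem 4.** For every $t$ and every three-level cone $H$, the (even hole, $K_t$, $H$)-free graphs have bounded treewidth.

This includes both earlier families. Coned forests are contained in cones without ears. A crystal with middle edge $xr$ is an eared cone rooted at $r$ with all its ears on level one.

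Theorems 1 and 4 together give sharp thresholds.

**Corollary 5.**

1. Conjecture A holds for every 2-tree on at most seven vertices. Thus $P_8^2$ is a smallest 2-connected counterexample.
2. Let $H$ be a 2-tree with exactly two vertices of degree two. The (even hole, $K_t$, $H$)-free graphs have bounded treewidth if and only if $t\le4$ or $H$ is an eared cone.
3. The (even hole, $K_t$, $P_n^2$)-free graphs have bounded treewidth if and only if $t\le4$ or $n\le7$.

We do not decide Conjecture A for the remaining eared cones.

Theorems 1 and 3 are proved from first principles. The overlapping boxes and the parity rule below are adapted from [ST], and the idea of letting cliques grow with the layers comes from [CT]. Theorem 4 uses Hajebi's phantom theorem, stated in Section 6.

## 2. The construction

Fix an odd integer $g\ge5$. We build disjoint induced paths $\Lambda_0,\Lambda_1,\dots$, called *layers*, each ordered from left to right. The graph $G_\ell$ consists of the layers $\Lambda_0,\dots,\Lambda_\ell$. "Earlier" and "later" refer to the indices of layers. The *label* $L(v)$ of a vertex $v$ is its set of neighbours in earlier layers.

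The layer $\Lambda_0$ is a single vertex. Given $P=\Lambda_i$, we construct $Q=\Lambda_{i+1}$ as follows.

Let $u\in P$ have left and right neighbours $u^-$ and $u^+$, and put $A=L(u)$. For an ordered partition $\pi=(A_1,\dots,A_m)$ of $A$, define the word
$$\Pi(\pi)=\{u\}^3\,(A_1+u)^3\,\{u\}^3\,(A_2+u)^3\cdots(A_m+u)^3\,\{u\}^3 .$$
Its letters are sets, and exponents denote repetition. If $A=\emptyset$, the only partition is $(\emptyset)$.

Choose a *plan* for $u$: a list $\pi_1,\dots,\pi_p$ of ordered partitions of $A$, with $p$ **odd**. Put
$$W_u=\{u^-,u\}\;\{u\}^2\;A^2\,\Pi(\pi_1)\,A^2\cdots A^2\,\Pi(\pi_p)\,A^2\;\{u\}^2\;\{u,u^+\}.$$
If $u^-$ or $u^+$ does not exist, the corresponding letter is $\{u\}$. The letters of $W_u$ that do not contain $u$ are its *$A$-letters*.

Concatenate the words $W_u$ in the order of $P$. For each letter, create a *marked* vertex with that letter as its label. We identify the letter with this vertex. Join consecutive marked vertices by a path, called a *gap*, whose internal vertices have empty labels. A gap has length $g+1$ if exactly one of its ends is an $A$-letter, and length $g$ otherwise. The resulting path is $Q$.

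We use the following notation.

- $a_u$ and $a'_u$ are the first and last letters of $W_u$.
- $s_u$ and $s'_u$ are the first and last $A$-letters of $W_u$.
- The *core* $M_u$ is the subpath of $Q$ from $s_u$ to $s'_u$.
- The *box* $B_u$ is the smallest subpath of $Q$ containing all neighbours of $u$ in $Q$. If $u$ is internal in $P$, then $B_u$ runs from $a'_{u^-}$ to $a_{u^+}$.

These properties hold for every choice of plans.

**(P1)** Labels are cliques. Two vertices of one layer with nonempty labels are at distance at least $g$ along that layer. Hence every clique of size at least three has a unique latest vertex.

**(P2)** Every marked vertex is joined by a gap to a marked vertex with the same label.

**(P3)** Labels in $M_u$ are subsets of $L(u)+u$. A vertex $y$ earlier than $P$ has neighbours in $Q$ only in the cores $M_u$ with $y\in L(u)$, and it is adjacent to both ends of each such core.

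**(P4)** Along $Q$, the vertices $a_u,s_u,s'_u,a'_u$ are at pairwise even distances. The distance from $a'_u$ to $a_{u^+}$ is odd.

Only (P4) needs a calculation. From $a_u$ to $s_u$, and from $s'_u$ to $a'_u$, there are two odd gaps and one even gap. In the core, each $\Pi(\pi)$ has an odd number of letters. It therefore contributes an even number of odd gaps, and it is flanked by two even gaps. The pairs $A^2$ contribute $p+1$ odd gaps, and $p+1$ is even.

By (P3), every vertex has a neighbour in every later layer. The layers thus form a $K_{\ell+1}$ minor, and
$$\operatorname{tw}(G_\ell)\ge\ell. \tag{1}$$
Since labels are cliques, every hole contains a subpath of its latest layer with two distinct marked ends. So every hole has length greater than $g$.

## 3. No even holes and no pyramids

We keep the notation $P=\Lambda_i$ and $Q=\Lambda_{i+1}$.

**Lemma 6.** Let $F$ be a hole consisting of a subpath $J$ of $Q$ and a clique $K$ of $G_i$. Suppose that, for some $u\in P$, either

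- (i) $u\in K$ and $J\subseteq B_u$, or
- (ii) $K\subseteq L(u)$ and $J\subseteq M_u$.

Then $F$ is odd.

*Proof.* The internal vertices of $J$ have no neighbour in $K$. We must show that $J$ is odd if $|K|=1$ and even if $|K|=2$. In the second case, each vertex of $K$ is adjacent to exactly one end of $J$, and these ends differ.

(i) If $K=\{u\}$, then $J$ joins consecutive neighbours of $u$. It is one gap of length $g$, or three gaps of lengths $g+1,g,g+1$. So it is odd.

If $K=\{u,y\}$, the end of $J$ adjacent to $y$ is an $A$-letter of $W_u$. The next marked vertex along $J$ is not adjacent to $y$, so it is a letter $\{u\}$ and is the other end. Thus $J$ has even length $g+1$.

(ii) Suppose $K=\{y\}$. Either $J$ is one gap between equal letters, or it joins an $A$-letter to the nearest letter containing $y$ in a neighbouring word $\Pi(\pi)$. In the latter case an odd number of letters lie strictly between its ends. Then $J$ consists of one even gap and an odd number of odd gaps. In both cases $J$ is odd.

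If $K=\{y,z\}$, then $J$ contains no $A$-letter. It therefore joins the facing ends of two different triples $(A_j+u)^3$ and $(A_h+u)^3$ in one word $\Pi(\pi)$. An odd number of letters lie strictly between its ends. So $J$ consists of an even number of odd gaps. ∎

**Proposition 7.** For every choice of plans, $G_\ell$ is (even hole, pyramid)-free.

*Proof.* We use induction, the case of $G_0$ being trivial. Suppose that $F$ is an even hole or a pyramid in $G_{i+1}$ that meets $Q$. We find an even hole or a pyramid in $G_i$.

We use that $F$ has maximum degree at most three, at most one triangle, no simplicial vertex and no clique cutset. Call $q\in Q$ *active* if $L(q)\cap F\ne\emptyset$. Call the components of $F\cap Q$ *pieces*.

**Step 1. No apex lies in $Q$, and every piece joins two consecutive active vertices.**

Suppose that $F$ is a pyramid with apex $q\in Q$. The neighbours of the apex are pairwise nonadjacent and $L(q)$ is a clique. So $L(q)\cap F$ is a single vertex $y$, and both neighbours of $q$ along $Q$ lie in $F$.

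The internal vertices of the gap given by (P2) have degree two in $G_{i+1}$, so this whole gap lies in $F$. With $y$ it forms a hole of $F$. No vertex of the gap has two neighbours in $F\setminus Q$, so by (P1) none lies in the triangle of $F$. But every hole of a pyramid contains two vertices of its triangle, a contradiction.

An active internal vertex of a piece would, by (P1), have three pairwise nonadjacent neighbours in $F$. It would then be the apex, which is impossible. A one-vertex piece would be simplicial. Finally, the ends of a piece are active because they have degree at least two in $F$.

**Step 2. The positions of the pieces.**

Call $u\in P$

- *present* if $u\in F$;
- *shadowed* if $u\notin F$ and $L(u)\cap F\neq\emptyset$;
- *idle* otherwise.

Put $I_u=B_u$ if $u$ is present, and $I_u=M_u$ if $u$ is shadowed. By (P3), the intervals $I_u$ cover all active vertices, and their ends are active.

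Suppose a piece $J$ lies inside some $I_u$, and let $K$ be its set of neighbours in $F\setminus Q$. If $u$ is shadowed, then $K\subseteq L(u)$. If $u$ is present, then the letters $\{u\}$ are active, so $K$ lies in one of $\{u^-,u\}$, $L(u)+u$ and $\{u,u^+\}$. In either case $K$ is a clique. As $F$ has no clique cutset, $F=J\cup K$.

If $F$ is a hole, this contradicts Lemma 6. If $F$ is a pyramid, then $K$ contains its apex by Step 1 and two vertices of its triangle by (P1). This is also impossible.

It follows that no piece shares an edge with any $I_u$. In particular, $F$ meets each $I_u$ only in its ends. Each piece $J$ runs from the right end of some $I_u$ to the left end of some $I_v$, where $u$ is left of $v$ and all vertices between them on $P$ are idle. If $u$ and $v$ are both present, they are nonadjacent, because boxes of adjacent vertices overlap.

Let $P_J$ be the subpath of $P$ from $u$ to $v$. Let $\bar J$ be $J$ extended by those of $u,v$ that are present. Thus $\bar J$ begins with $u\,a_{u^+}$ or with $s'_u$, and it ends with $a'_{v^-}\,v$ or with $s_v$. Its internal vertices have degree two in $F$. By (P4),
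$$|E(\bar J)|\equiv|E(P_J)|\pmod 2. \tag{2}$$
The paths $P_J$ meet only at their ends. They share no edge with one another or with $F$.

**Step 3. Projection to $G_i$.**

Let $F'$ be the subgraph of $G_i$ induced by $F\setminus Q$ and all the paths $P_J$. We claim that its edges are exactly

- the edges of $F\setminus Q$;
- the edges of the paths $P_J$;
- the edges from each shadowed end $v$ of a path $P_J$ to $L(v)\cap F$.

An idle vertex of $F'$ has no earlier neighbour in $F'$, and both its edges along $P$ lie in one $P_J$. So it remains to consider an edge of $P$ in $F'$ with a shadowed end $v$. By symmetry, let it be $vw$ with $w=v^+$.

By (P1), $L(w)=\emptyset$, so $w$ is idle or present. The idle case has been covered. Suppose $w$ is present. It is not an end of $P$, since the ends of every layer after $\Lambda_0$ have nonempty labels. By Step 2, its neighbours in $F$ lie among $a'_v$, $w^+$ and $a_{w^+}$. The last two are adjacent and $w$ is not simplicial in $F$, so $a'_v\in F$. This vertex is the left end of $I_w$, and the piece $J$ ending there has $P_J=vw$. The claim follows.

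Consequently, $F'$ arises from $F$ by two operations.

1. Replace each $\bar J$ by a path with the length of $P_J$. By (2), this preserves its parity.
2. For each shadowed $v$ with $s_v,s'_v\in F$, identify $s_v$ and $s'_v$ to a single vertex $v$, merging parallel edges.

**Step 4. The effect of the identifications.**

Let $v$ be as in operation 2. Then $L(v)\cap F$ is a single vertex $y$, since otherwise $F$ has two triangles. The vertices $s_v,s'_v$ have degree two in $F$ and lie in no triangle. So $y$ either has degree two or is the apex. Different vertices $v$ give different vertices $y$, by the degree bound.

If $y$ has degree two, it becomes a leaf of $F'$, and we delete it. The net effect is to shorten a path by two. If $y$ is the apex, then $v$ becomes the new apex, and $y$ becomes an internal vertex of the third path.

Let $F''$ be the resulting induced subgraph of $G_i$. If $F$ is an even hole, then $F''$ is an induced cycle of even length, hence an even hole.

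If $F$ is a pyramid, then $F''$ consists of a triangle and three paths to it from an apex, with no other edges. Consider the cycle formed by two of these paths and a triangle edge. It is either an unchanged hole of $F$, or it contains an edge of $P$. By (P1), no edge of $P$ lies in a triangle of $G_i$. So all three such cycles are holes, and $F''$ is a pyramid. ∎

## 4. Controlling the induced 2-trees

We now choose the plans for Theorem 1. For $u\in\Lambda_i$, the plan consists of a single partition.

- If $|L(u)|\le c_i-2$, use the partition with the one part $L(u)$.
- If $|L(u)|=c_i-1$, let $z(u)$ be the latest vertex of $L(u)$. Use the partition $\bigl(L(u)\setminus\{z(u)\},\{z(u)\}\bigr)$.

In the second case $|L(u)|\ge3$, so $z(u)$ is well defined by (P1). By induction, labels in $\Lambda_i$ have size at most $c_i-1$, so the two cases are exhaustive.

**Proof of Theorem 1(a) and (b).** Part (a) follows from Section 2 and Proposition 7. The bound on labels and (P1) give $\omega(G_\ell)\le c_\ell$, and (1) gives the treewidth bound. Each $W_u$ has at most 25 letters, so $|\Lambda_{i+1}|\le25(g+1)|\Lambda_i|$. This gives the size bound.

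The layers are connected and pairwise adjacent. By the Helly property of subtrees, every tree decomposition has a bag meeting all of them. Choose one vertex of that bag in each layer. Greedy colouring in the order of the layers uses at most $c_\ell$ colours on these vertices. So the bag contains a stable set of size at least $(\ell+1)/c_\ell$. ∎

Say that $v$ *splits* $\{x,y\}$ if $x$ and $y$ lie in different parts of $L(v)$. The later of $x,y$ is then $z(v)$. Induction on the layers gives the following description of labels.

**(P5)** A label with at least two elements is either an edge of a layer, or has the form $S+u$, where $u$ is its latest vertex and $S$ is a part of $L(u)$.

**Lemma 8.**

1. If $x,y$ lie in the same part of $L(v)$, then every common neighbour of $x$ and $v$ other than $y$ is adjacent to $y$.
2. If $z(v)$ is defined, then no vertex splits $\{z(v),v\}$.

*Proof.* 1. We first show, by induction on the layer of $w$, that $x,v\in L(w)$ implies $y\in L(w)$. By (P5), $L(w)=S+u$ for a part $S$ of $L(u)$. If $u=v$, then $S$ is the part containing $x$ and $y$. Otherwise $x,v\in S\subseteq L(u)$, so $y\in L(u)$ by induction. As $|S|\ge2$, the part $S$ omits at most the latest vertex of $L(u)$. That vertex is not $y$, since $v$ is later. Hence $y\in S$.

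This covers common neighbours later than $v$. Earlier ones lie in the clique $L(v)$. By (P1), there are none in the layer of $v$.

2. If $w$ splits this pair, then $|L(w)|\ge3$ and $v$ is the latest vertex of $L(w)$. But then (P5) gives $L(w)=\{z(v),v\}$, a contradiction. ∎

**Proof of Theorem 1(c).** Let $H$ be an induced 2-tree on $n$ vertices. We may assume $n\ge4$. We use three standard facts, each immediate by induction: $H$ has $n-2$ triangles, every neighbourhood in $H$ induces a tree, and the vertices of degree two are pairwise nonadjacent.

List the vertices as $v_1,\dots,v_n$ in nondecreasing order of layer. Each triangle has a unique latest vertex. Since labels are cliques and $H$ is $K_4$-free, each vertex is latest in at most one triangle of $H$. Neither $v_1$ nor $v_2$ is latest in a triangle. Therefore
$$|L(v_i)\cap H|=2\qquad\text{for all }i\ge3.$$
Applying this to $v_3$ shows that $v_1v_2$ is an edge.

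Let $i\ge3$ and $L(v_i)\cap H=\{x,y\}$. Call $v_i$ *splitting* if it splits this pair. Suppose it does not. By Lemma 8(1) and $K_4$-freeness, neither $x$ nor $y$ has another neighbour in the tree $N_H(v_i)$. So $v_i$ has degree two.

We show by induction that every splitting vertex $v_i$ satisfies
$$L(v_i)\cap H=\{v_1,z(v_i)\}.$$
Write $y=z(v_i)$, so that $x$ is earlier than $y$. If $y=v_2$, then $x=v_1$. Otherwise $y$ has two earlier neighbours in $H$ as well as the neighbour $v_i$, so $y$ is splitting. By induction, $x\in\{v_1,z(y)\}$. Lemma 8(2) excludes $x=z(y)$, so $x=v_1$.

Thus every vertex outside $N_H[v_1]$ has degree two. Each such vertex is adjacent to the two ends of an edge of the tree $N_H(v_1)$. So $H$ is an eared cone. ∎

## 5. Induced subgraphs of small treewidth

A *thread* from $u\in\Lambda_i$ in $G_\ell$ is a sequence $u=u_i,u_{i+1},\dots,u_\ell$ with $u_{h+1}\in M_{u_h}$ for each $h$. The next lemma holds for all plans. It adapts the vertical paths of [CT] and the bounded-branch property of [ABBT] to overlapping boxes.

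**Lemma 9.** Let $F$ be an induced subgraph of $G_\ell$. Suppose every vertex of $G_\ell$ starts a thread containing at most $b$ vertices of $F$. Then $\operatorname{tw}(F)\le2\omega(F)+4b-1$.

*Proof.* Working backwards through the layers, choose $\sigma(u)\in M_u$ so that the thread
$$T(u)=\{u,\sigma(u),\sigma^2(u),\dots\}$$
contains as few vertices of $F$ as possible. Put $Y(u)=F\cap(L(u)\cup T(u))$. Then $|Y(u)|\le\omega(F)+b$.

By (P3), labels of vertices of $T(u)$ lie in $L(u)\cup T(u)$. Threads from distinct vertices of one layer are disjoint and keep their left-to-right order.

To treat the boundary uniformly, place an isolated dummy vertex beyond each end of each layer. Let $\sigma$ send each dummy to the next one on the same side.

For consecutive vertices $u,v$ of a layer, let $Z=Z(u,v)$ be the set of later vertices strictly between $T(u)$ and $T(v)$. We claim that
$$N(Z)\setminus Z\subseteq T(u)\cup T(v)\cup L(u)\cup L(v). \tag{3}$$
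To see this, take $p$ left of $q$ in any layer but the last. The definition of the words gives two facts about the next layer.

- A vertex between $\sigma(p)$ and $\sigma(q)$ has its label in the union of the sets $L(x)+x$ with $x$ between $p$ and $q$ inclusive.
- A vertex not strictly between $\sigma(p)$ and $\sigma(q)$ has its label in the union of the sets $L(x)+x$ with $x$ in the layer of $p$ and not strictly between $p$ and $q$.

By induction on the layers, the first fact puts the labels of vertices of $Z$ inside $Z$ together with the right side of (3). The second shows that no label of a vertex outside $Z$ meets $Z$. Layer edges leaving $Z$ end on the two threads. This proves (3).

We now prove, by backward induction on the layer, that $(F\cap Z(u,v))\cup Y(u)\cup Y(v)$ has a tree decomposition with bags of size at most $2\omega(F)+4b$, one of which contains $Y(u)\cup Y(v)$.

In the last layer one bag suffices. Otherwise let $x_0=\sigma(u),x_1,\dots,x_r=\sigma(v)$ be the consecutive vertices of the next layer, and put
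$$\beta_h=Y(u)\cup Y(v)\cup Y(x_{h-1})\cup Y(x_h)\qquad(1\le h\le r).$$
Since $L(x_h)\subseteq(L(u)+u)\cup(L(v)+v)$, we have $|\beta_h|\le2(\omega(F)+b)+2b$.

These bags form a path decomposition of their union. Indeed, a vertex outside $Y(u)\cup Y(v)$ lies in exactly one $Y(x_h)$. Edges of $F$ from a vertex of $T(x_h)$ to earlier vertices lie inside $Y(x_h)$. Layer edges between the threads can only join consecutive threads. All other edges lie inside $Y(u)\cup Y(v)$.

The set $Z(u,v)$ is the disjoint union of the inner threads $T(x_h)$ and the sets $Z(x_{h-1},x_h)$. By (3), we can attach to $\beta_h$ the decomposition given by induction for $x_{h-1},x_h$. This completes the induction.

Finally, join the two decompositions obtained for the vertex of $\Lambda_0$ and its two dummies. ∎

**Proof of Theorem 1(d).** We build a thread from an arbitrary vertex, stopping when we reach $\Lambda_\ell$.

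First move repeatedly to an unmarked vertex of the current core, until we have made at least one move and are in a layer of index at least $j$. This leaves at most $j+1$ vertices behind, and the current label is empty.

From now on we maintain $L(v)\subseteq F$ for the current vertex $v$.

- If $v\notin F$, move to $s_v$, which has the same label.
- If $v\in F$, then $L(v)+v$ is a clique of $F$, so $|L(v)|\le c_j-2$. Hence $M_v$ contains a letter $L(v)+v$. Move to it.

The vertices of $F$ met in this second phase form a clique. So Lemma 9 applies with $b=\omega(F)+j+1$. ∎

**Proof of Theorem 3.** Let the plan of $u$ list all ordered partitions of $L(u)$ into parts of size at most $c-2$, with one repeated if necessary to make their number odd. All labels then have size at most $c-1$. Moreover, $M_u$ contains a letter $S+u$ for every $S\subseteq L(u)$ with $|S|\le c-2$.

Take the class of all induced subgraphs of the resulting graphs, over all $\ell$ and $g$. It is (even hole, pyramid, $K_{c+1}$)-free. If $H$ contains $K_{c+1}$ or a hole, then the graphs $G_\ell$ with $g\ge|V(H)|$ are $H$-free. By (1), they have unbounded treewidth.

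Now let $H$ be chordal and $K_{c+1}$-free. Order its vertices as $h_1,\dots,h_n$ so that the neighbours of $h_i$ with smaller index form a clique $C_i$. Let $F$ be an $H$-free induced subgraph of some $G_\ell$. By Lemma 9, it suffices to show that every vertex starts a thread with at most $n^2+1$ vertices of $F$. Suppose that $u$ does not.

Following the idea of [ABBT], we choose $v_1,\dots,v_n\in F$ in distinct layers such that

- $L(v_i)=\{v_j:h_j\in C_i\}$;
- some thread from $u$ reaches $v_i$ having met at most $1+in$ vertices of $F$, counting $v_i$.

At step $i$, put $p=u$ if $C_i=\emptyset$. Otherwise put $p=v_j$, where $j$ is the largest index with $h_j\in C_i$; then $C_i\setminus\{h_j\}$ is a subset of $C_j$ of size at most $c-2$. By the choice of $u$, the vertex $p$ is not in the last layer. So $M_p$ contains a vertex with the required label.

Follow the known thread to $p$, move to that vertex, and then always move from $v$ to $s_v$. This keeps the label unchanged. By the choice of $u$, the thread contains at least $n$ vertices of $F$ after $p$. One of the first $n$ lies in a layer not yet used. Take it as $v_i$.

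Since the layers are distinct, the labels determine all edges among $v_1,\dots,v_n$. These vertices therefore induce $H$, a contradiction. ∎

## 6. Three-level cones are unavoidable

We use Hajebi's theorem on the existence of "phantoms" in the following weak form.

**Phantom theorem** ([H], see Section 3). For all $d,r,t$, every (even hole, $K_t$)-free graph of sufficiently large treewidth has vertex sets $Z_0\subseteq\dots\subseteq Z_r$ with these properties: $Z_0$ contains two adjacent vertices, and for $1\le i\le r$, any two adjacent vertices of $Z_{i-1}$ have at least $d$ common neighbours in $Z_i$.

**Lemma 10.** Suppose the (even hole, $K_t$, $H$)-free graphs have unbounded treewidth. Then there is a $(K_t,H)$-free graph $\Gamma$ on $\{1,2,\dots\}$ such that

- $1$ and $2$ are adjacent;
- the smaller neighbours of each vertex form a clique;
- the ends of each edge have infinitely many common neighbours.

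*Proof.* Fix pairs $e_m\subseteq\{1,\dots,m-1\}$, for $m\ge3$, so that every pair of positive integers occurs infinitely often. Call a graph on $\{1,\dots,n\}$ *admissible* if it is $(K_t,H)$-free, has the first two properties, and each vertex $m\ge3$ is complete to $e_m$ whenever $e_m$ is an edge.

Given $n$, apply the phantom theorem with $r=n$ and $d=tn^2$ to a graph of the class. In that graph, the common neighbours of two nonadjacent vertices form a clique, so there are fewer than $t$ of them.

Choose adjacent $v_1,v_2\in Z_0$. For $m\ge3$, choose $v_m\in Z_m$ among the common neighbours of the pair indexed by $e_m$, or of $v_1,v_2$ if that pair is not an edge. Fewer than $tn^2$ vertices are already chosen or have two nonadjacent neighbours among those already chosen. We avoid these.

This gives an admissible graph for every $n\ge2$. Initial segments of admissible graphs are admissible, so König's lemma gives $\Gamma$. ∎

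**Proof of Theorem 4.** It suffices to show that a $K_t$-free graph $\Gamma$ with the three properties in Lemma 10 contains every three-level cone.

Say that a vertex $v$ *separates* a set $X$ from a vertex $y$ if $v$ has

- infinitely many neighbours that are complete to $X$ and nonadjacent to $y$, and
- infinitely many neighbours that are adjacent to $y$ and not complete to $X$.

Let $X=(x_1,\dots,x_k)$ be an ordered clique, and let $r>\max X$ be complete to $X$. Let $W(X,r)$ be the set of vertices reachable from $r$ by an increasing path whose vertices are all complete to $X$. Call $(X,r)$ a *pack* if every $v\in W(X,r)$ satisfies the following.

- (α) The set $X+v$ has infinitely many common neighbours.
- (β) For no $j$ does $v$ separate $\{x_1,\dots,x_{j-1}\}$ from $x_j$.

The pair $((1),2)$ is a pack. Choose a pack $(X,r)$ with $k=|X|$ maximum; note that $k<t$. Put $W=W(X,r)$.

**Claim.** Let $w\in W$, and let $U$ be an infinite set of common neighbours of $X+w$, all larger than $w$. Then infinitely many vertices of $\bigcup_{p\in U}W(X+w,p)$ separate $X$ from $w$.

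Suppose not, and choose $p\in U$ larger than all such vertices. Then $W(X+w,p)$ is a subset of $W$ in which no vertex separates $X$ from $w$. So (β) holds on it for $(x_1,\dots,x_k,w)$.

Each $v\in W(X+w,p)$ has infinitely many neighbours complete to $X$, by (α). It also has infinitely many neighbours adjacent to $w$, since $vw$ is an edge. As $v$ does not separate $X$ from $w$, infinitely many neighbours have both properties. So (α) holds too, and we have a larger pack. This proves the claim.

**A tree of chains.** A *chain* of length $n$ is an increasing path $w_0=r,w_1,\dots,w_n$ in $W$ such that $w_i$ separates $X$ from $w_{i-1}$ for $i\ge1$, and $w_i$ is nonadjacent to $w_{i-2}$ for $i\ge2$.

Every chain has infinitely many one-vertex extensions. For $n=0$ this follows from (α) and the claim. For $n\ge1$, apply the claim to $w=w_n$, where $U$ consists of the larger common neighbours of $X+w_n$ that are nonadjacent to $w_{n-1}$. This set is infinite because $w_n$ separates $X$ from $w_{n-1}$. Since smaller neighbours form cliques, all vertices on an increasing path starting in $U$ are nonadjacent to $w_{n-1}$. So the vertices supplied by the claim extend the chain.

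Colour each chain of length $n\ge1$ by a set $E\subsetneq X$ such that infinitely many common neighbours $q$ of $w_{n-1},w_n$ satisfy $N(q)\cap X=E$. Such a set exists by the definition of separation.

Let $H$ be a three-level cone whose tree $T$ has height $h$. We may assume that its ears lie on levels $d-1,d,d+1$, where $0\le d\le h$. Put $D=2(h+t)$.

The chains of length at most $D$ form a rooted tree in which every node of depth less than $D$ has infinitely many children. By the pigeonhole principle and induction on the height, it has a subtree with the same root and the same branching property in which the colour depends only on the depth. We work in this subtree, and call its colours $E_1,\dots,E_D$.

**Three consecutive colours miss a common vertex.** Let $f(i)$ be the least $j$ with $x_j\notin E_i$. Start at $i=h+t$, and move to $i-1$ or $i+1$ as long as this increases $f$. After at most $k-1$ moves we reach an index with
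$$f(i)\ge f(i-1),\qquad f(i)\ge f(i+1),\qquad h+2\le i\le h+2t-2.$$
Put $j=f(i)$ and $x=x_j$. We claim that $x\notin E_{i-1}\cup E_i\cup E_{i+1}$.

By definition $x\notin E_i$. Suppose $x\in E_{i'}$ with $|i'-i|=1$. Then $f(i')<j$. The edges at depths $i$ and $i'$ of a chain share a vertex $v\in W$. Infinitely many neighbours of $v$ have neighbourhood $E_i$ in $X$, and infinitely many have neighbourhood $E_{i'}$ in $X$. Thus $v$ separates $\{x_1,\dots,x_{j-1}\}$ from $x_j$, contrary to (β).

**Embedding $H$.** Use $x$ as the cone vertex. Map the root of $T$ to the last vertex of a chain of length $i-d$. Embed $T$ from the root downwards, mapping children to the last vertices of one-vertex extensions. This is possible since $0\le i-d$ and $i-d+h\le D$.

The edges carrying ears have colours among $E_{i-1},E_i,E_{i+1}$. So the ends of each have infinitely many common neighbours nonadjacent to $x$. After embedding $T$, choose the ears among these.

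At each step there are infinitely many candidates, so we may choose each new vertex larger than all previous ones. By Ramsey's theorem, we may also choose the children of any one vertex, and the ears of any one edge, from an infinite stable set of candidates.

We check inductively that the copy is induced. Each new vertex is attached to an existing edge, and its smaller neighbours form a clique. Any unwanted neighbour would therefore be adjacent to both ends of that edge.

- For a child of $w$, attached to the edge $xw$, this leaves only the parent of $w$ and the other children of $w$. The definition of a chain excludes the parent, and stability excludes the children.
- For an ear, it leaves only $x$ and the other ears on the same edge. Both are excluded by our choices.

Hence $\Gamma$ contains $H$. ∎

**Proof of Corollary 5.** An eared cone in which at most two edges carry ears is a three-level cone: root $T$ at a middle vertex of the shortest path containing those edges.

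1. Every 2-tree on at most five vertices has a universal vertex, so it is a cone without ears. Let $H$ be a 2-tree on six or seven vertices, and delete its $q\ge2$ vertices of degree two. What remains is a 2-tree on at most five vertices, hence a cone over a tree $T$ with at most $6-q$ vertices. Each deleted vertex is a new leaf of $T$ or an ear on an edge of $T$. If $q=2$, there are at most two ears. If $q\ge3$, then $T$ has at most two edges. In both cases Theorem 4 applies.

2. The case $t\le4$ is the theorem of [ACHS] quoted in the introduction. If $H$ is an eared cone, it has at most two ears, and Theorem 4 applies. Otherwise Theorem 1 with $c_i=4$ gives unbounded treewidth for every $t\ge5$.

3. This follows from parts 1 and 2, since $P_n^2$ is contained in $P_7^2$ for $n\le7$ and is not an eared cone for $n\ge8$. ∎
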